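\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\bal}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\mt}{\widetilde{m}_1}

\title[The infimum in the extremal Mahler norm]{A short proof of the
finiteness theorem for the extremal Mahler norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fili and Miner showed that the infimum defining their extremal Mahler norm is
attained in the completion of a finite dimensional space of $S$-units, by
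factors which have least height modulo every proper subfield. We give a short
proof of this theorem. It needs no formula for quotient norms and no generators
of powers of prime ideals. We also show by an example in $\bQ(i)$ that the
passage to the completion cannot be avoided.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Background}
Write $M_K$ for the set of places of a number field $K$. To a place $v\in M_K$
above $p\in M_\bQ$ we attach the absolute value $\|\cdot\|_v$ extending
$|\cdot|_p$ and the weight $\lambda_v=[K_v:\bQ_p]/[K:\bQ]$. The quantity
\[
 h_1(\alpha)=\sum_{v\in M_K}\lambda_v\,\bigl|\log\|\alpha\|_v\bigr|
 \qquad(\alpha\in K^\times)
\]
is twice the absolute logarithmic Weil height, and $(\deg\alpha)\,h_1(\alpha)$
is twice the logarithmic Mahler measure. Lehmer's question \cite{Lehmer} is
whether the latter can be positive and arbitrarily small.

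The group $\cG=\Qbar^\times/\Tor(\Qbar^\times)$ is a $\bQ$-vector space on which
$h_1$ is a norm; its completion was determined by Allcock and Vaaler \cite{AV}.
We write $\bal$ for the class of $\alpha$, and put
$m_1(\bal)=d(\bal)h_1(\bal)$, where $d(\bal)$ is the least degree of a
representative. The Mahler measure does not obey the triangle inequality.
Dubickas and Smyth \cite{DS} obtained a metric from it by taking an infimum over
factorizations, and Samuels \cite{S} proved that their infimum is attained. Fili
and Miner \cite{FM} allowed rational exponents and defined the \emph{extremal
norm}
\begin{equation}\label{eqn:defn}
 \mt(\bal)=\inf\Bigl\{\,\sum_{j=1}^N|r_j|\,m_1(\bbeta_j)\;:\;
 \bal=\prod_{j=1}^N\bbeta_j^{r_j},\ N\geq1,\ \bbeta_j\in\cG,\ r_j\in\bQ\Bigr\},
\end{equation}
which is the largest seminorm on $\cG$ bounded by $m_1$.

\subsection{Main results}
For a number field $F$, let $V_F\subset\cG$ be the subspace consisting of the
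elements $\bgamma^{1/k}$ with $\gamma\in F^\times$ and $k$ a positive integer.
The absolute values of $F$ extend to $V_F$ by
$\|\bgamma^{1/k}\|_v=\|\gamma\|_v^{1/k}$. Given a finite set $S\subset M_\bQ$
containing $\infty$, let $S_F$ be the set of places of $F$ above $S$, and put
\[
 V_{F,S}=\{\bal\in V_F:\|\bal\|_v=1\text{ for all }v\in M_F\setminus S_F\}.
\]
A bar denotes completion with respect to $h_1$. Our purpose is to give a simple
proof of the following result \cite[Theorem 1]{FM}.

\begin{thm}[Fili and Miner]\label{thm:main}
Let $K$ be a finite Galois extension of $\bQ$ and let $\bal\in V_K$. Let $S$ be
any finite set of places of $\bQ$ with $\infty\in S$ and $\bal\in V_{K,S}$. Then
there are elements $\bal_F\in\overline{V_{F,S}}$, indexed by the subfields $F$
of $K$, such that
\begin{equation}\label{eqn:attained}
 \bal=\prod_{F\subseteq K}\bal_F,\qquad
 \mt(\bal)=\sum_{F\subseteq K}[F:\bQ]\,h_1(\bal_F),
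\end{equation}
and such that for all fields $E\subsetneq F\subseteq K$,
\begin{equation}\label{eqn:reduced}
 h_1(\bal_F)=\inf_{\bbeta\in V_{E,S}}h_1(\bal_F/\bbeta).
\end{equation}
\end{thm}

Such a set $S$ exists because $\|\bal\|_v=1$ for almost all $v$. The inclusion
of $E$ in $F$ has to be read as proper in \cite{FM} too, since $E=F$ would force
every $\bal_F$ to be trivial.

The only earlier proof we know is that of \cite{FM}. It first derives the
formula of de la Maza and Friedman \cite{MF} for the height modulo a subfield,
then a variant modulo units, and then computes the least height of a best
approximation \cite[Theorems 4--6]{FM}. To pass to $S$-units it builds a
projection from a Galois compatible system of generators of powers of prime
ideals, each of least height modulo $S$-units
\cite[Lemmas 4.3, 4.4 and Proposition 4.6]{FM}. Three observations replace all
of this.
\begin{enumerate}
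 \item If a factor fails \eqref{eqn:reduced}, then a small piece of it,
 supported at two places of $E$, can be moved into $\bal_E$ without increasing
 the sum in \eqref{eqn:attained}. The reason is that two distinct integers of
 the same parity differ by at least $2$.
 \item Restricting to $S$ and subtracting the mean does not increase the height,
 by the product formula.
 \item Among the solutions of \eqref{eqn:attained}, one which minimizes
 $\sum_F[F:\bQ]^2h_1(\bal_F)$ satisfies \eqref{eqn:reduced} for all pairs of
 fields at once.
\end{enumerate}
Beyond basic facts about places and heights, the only result we quote is
Dirichlet's $S$-unit theorem.

Several ingredients are borrowed, although we prove what we need of them. The
logarithmic coordinates are those of \cite{AV}. The reduction to $V_K$ by the
normalized field norm is from \cite[\S2.3]{FM}; see also \cite{FM-orth,GV}. The
operator in (2) appears in a later paper of Fili and Miner \cite[\S2.2]{FM-dir},
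where it serves to prove a density theorem and its $L^1$ operator norm is
bounded by $2$; here it is essential that the bound is $1$. Treating the height
modulo a subfield as a convex minimization problem goes back to \cite{MF}, and
the comparison of one-sided slopes behind (1) is the classical optimality test
for resource allocation problems \cite{IK,P}. As far as we know, the parity
argument, this use of the operator in (2), and the choice made in (3) are new.

Fili and Miner left open whether the infimum is always attained in $\cG$ itself
\cite[\S4.1]{FM}. It is not, so Theorem \ref{thm:main} becomes false if the
completions are removed.

\begin{thm}\label{thm:example}
If $\alpha=(3+2i)/(4+2i)$, then $\mt(\bal)=\log 260$, and no factorization in
\eqref{eqn:defn} attains this value.
\end{thm}

Section \ref{sect:prelim} sets up coordinates and reduces the infimum to $V_K$.
Section \ref{sect:infimum} proves Theorem \ref{thm:main}. Theorem
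\ref{thm:example}, which plays no part in that proof, is established in Section
\ref{sect:example}.

\section{Preliminary Lemmas}\label{sect:prelim}
From now on $K$, $S$ and $\bal$ are as in Theorem \ref{thm:main}, and the
letters $E$ and $F$ denote subfields of $K$.

\subsection{Subspaces in logarithmic coordinates}
Let $X$ be the real vector space of finitely supported vectors
$x=(x_w)_{w\in M_K}$ with $\sum_w\lambda_wx_w=0$, normed by
$\|x\|=\sum_w\lambda_w|x_w|$. By the product formula,
\[
 \varphi:V_K\to X,\qquad \varphi(\bbeta)=(\log\|\bbeta\|_w)_{w\in M_K},
\]
is a well-defined $\bQ$-linear map, and $\|\varphi(\bbeta)\|=h_1(\bbeta)$.

Say that $x$ is \emph{defined over $F$} if $x_w$ depends only on the place $u$
of $F$ below $w$, and in that case call the common value $x_u$. The elements of
$\varphi(V_F)$ are defined over $F$. Since $\lambda_u=\sum_{w|u}\lambda_w$, for
a vector defined over $F$ the two sums above may be computed over $M_F$ instead
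of $M_K$. Put
\[
 X_F=\{x\in X: x\text{ is defined over $F$ and vanishes outside }S_K\}.
\]
These spaces are finite dimensional, and $X_E\subseteq X_F$ when $E\subseteq F$.
The coordinates $t_u=\lambda_ux_u$ identify $X_F$ with the hyperplane
$\sum_ut_u=0$ in $\bR^{S_F}$, with norm $\sum_u|t_u|$.

Dirichlet's $S$-unit theorem \cite[Chapter III]{N} says that the vectors
$(\lambda_u\log\|\gamma\|_u)_{u\in S_F}$, where $\gamma$ runs over the
$S_F$-units of $F$, form a lattice spanning this hyperplane. Their rational span
$\varphi(V_{F,S})$ is therefore dense in $X_F$, and $\varphi$ extends to an
isometric isomorphism
\begin{equation}\label{eqn:dirichlet}
 \overline{V_{F,S}}\cong X_F .
\end{equation}

\subsection{Projecting to $V_K$}

\begin{lemma}\label{lemma:PK}
For each factorization $\bal=\prod_j\bbeta_j^{r_j}$ in \eqref{eqn:defn} there
are $\bgamma_F\in V_F$ with
\[
 \bal=\prod_F\bgamma_F\qquad\text{and}\qquad
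 \sum_F[F:\bQ]\,h_1(\bgamma_F)\leq\sum_j|r_j|\,m_1(\bbeta_j).
\]
Moreover,
\begin{equation}\label{eqn:inf-in-K}
 \mt(\bal)=\inf\Bigl\{\,\sum_F[F:\bQ]\,h_1(\bgamma_F)\;:\;
 \bal=\prod_F\bgamma_F,\ \bgamma_F\in V_F\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $\beta\in\Qbar^\times$, take a number field $L\supseteq K(\beta)$ and let
$P_K\bbeta\in V_K$ be the class of $\Norm_{L/K}(\beta)^{1/[L:K]}$. By
transitivity of the norm this does not depend on $L$. It is multiplicative in
$\beta$ and trivial on roots of unity, so it defines a linear map
$P_K:\cG\to V_K$, which is the identity on $V_K$. The norm is a product of
$[L:K]$ conjugates of $\beta$, all of the same height, so
$h_1(P_K\bbeta)\leq h_1(\bbeta)$.

As $K$ is Galois, an automorphism of $\Qbar$ which fixes $\beta$ maps $K$ onto
itself, and hence fixes the minimal polynomial of $\beta$ over $K$. The constant
term $\pm\Norm_{K(\beta)/K}(\beta)$ of this polynomial thus lies in
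$K\cap\bQ(\beta)$. Therefore $P_K\bbeta\in V_{K\cap\bQ(\beta)}$.

Choose representatives $\beta_j$ of least degree and put
$F_j=K\cap\bQ(\beta_j)$, so that $[F_j:\bQ]\leq d(\bbeta_j)$. The elements
$\bgamma_F=\prod_{j:F_j=F}(P_K\bbeta_j)^{r_j}$ have product $P_K\bal=\bal$, and
the triangle inequality gives the first assertion. This proves ``$\geq$'' in
\eqref{eqn:inf-in-K}. For ``$\leq$'', write any given $\bgamma_F\in V_F$ as
$\bbeta^{1/k}$ with $\beta\in F^\times$, and note that
$m_1(\bbeta)/k\leq[F:\bQ]\,h_1(\bgamma_F)$.
\end{proof}

\section{The infimum in the extremal norm}\label{sect:infimum}
\subsection{Quotient norms and an exchange lemma}

\begin{lemma}\label{lemma:exchange}
Let $E\subsetneq F$, $n=[F:E]$ and $x\in X_F$. Suppose that $\|x-z\|<\|x\|$ for
some $z\in X_E$. Then there is a nonzero $y\in X_E$ such that
\[
 \|x-y\|\leq\|x\|-\frac{\|y\|}{n}.
\]
\end{lemma}

\begin{proof}
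Describe $y\in X_E$ by its coordinates $t_v=\lambda_vy_v$, $v\in S_E$, which are
subject only to $\sum_vt_v=0$. For a place $u$ of $F$ above $v$ we have
$n\lambda_u=[F_u:E_v]\lambda_v$, and so
\[
 n\|x-y\|=\sum_{v\in S_E}f_v(t_v),\qquad\text{where}\quad
 f_v(t)=\sum_{u|v}[F_u:E_v]\,|t-\lambda_vx_u|.
\]
Each $f_v$ is convex and piecewise linear. Its slopes have the form
$\sum_{u|v}\pm[F_u:E_v]$. Since $\sum_{u|v}[F_u:E_v]=n$, \emph{every slope of
every $f_v$ is an integer congruent to $n$ modulo $2$.}

Let $s_v^-\leq s_v^+$ be the left and right slopes of $f_v$ at $0$. Choose
places $a,b\in S_E$ with $s_a^+$ least and $s_b^-$ greatest. If
$s_b^-\leq s_a^+$, then $s_v^-\leq s_a^+\leq s_v^+$ for every $v$, so
$f_v(t_v)\geq f_v(0)+s_a^+t_v$ by convexity. Summing over $v$ gives
$\|x-y\|\geq\|x\|$ for all $y\in X_E$, contrary to hypothesis.

Hence $s_b^->s_a^+$. It follows that $a\neq b$ and, by parity, that
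$s_b^--s_a^+\geq2$. Take $t_a=\epsilon$, $t_b=-\epsilon$, and $t_v=0$ at the
other places. For small $\epsilon>0$,
\[
 n\|x-y\|-n\|x\|=(s_a^+-s_b^-)\epsilon\leq-2\epsilon=-\|y\|.\qedhere
\]
\end{proof}

\subsection{The $S$-unit projection and proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lemma:PS}
There is a linear map $P_S:X\to X_K$ which is the identity on $X_K$, sends
$\varphi(V_F)$ into $X_F$ for every $F$, and satisfies $\|P_Sx\|\leq\|x\|$.
\end{lemma}

\begin{proof}
Let $c=\sum_{w\in S_K}\lambda_wx_w\big/\sum_{w\in S_K}\lambda_w$ be the mean of
$x$ on $S_K$. Put $(P_Sx)_w=x_w-c$ for $w\in S_K$, and $(P_Sx)_w=0$ otherwise.
This is a linear projection onto $X_K$. Whether $w$ lies in $S_K$ depends only
on the place of $\bQ$ below it, so $P_Sx$ is defined over $F$ whenever $x$ is.
Finally, as $\sum_w\lambda_wx_w=0$,
\begin{align*}
 \|P_Sx\|&\leq\sum_{w\in S_K}\lambda_w|x_w|
   +\Bigl|\sum_{w\in S_K}\lambda_wx_w\Bigr|\\
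 &=\sum_{w\in S_K}\lambda_w|x_w|
   +\Bigl|\sum_{w\notin S_K}\lambda_wx_w\Bigr|\leq\|x\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By a \emph{decomposition} we mean a family of vectors $x^F\in X_F$, one for each
subfield $F$, with $\sum_Fx^F=\varphi(\bal)$. The decompositions form an affine
subspace of the finite dimensional space $\bigoplus_FX_F$, nonempty because
$\varphi(\bal)\in X_K$. On it consider the continuous functions
\[
 C=\sum_F[F:\bQ]\,\|x^F\|,\qquad D=\sum_F[F:\bQ]^2\,\|x^F\|.
\]
Since $C$ is the restriction of a norm, its minimizers form a nonempty compact
set.

We first check that $\min C=\mt(\bal)$. If $\bal=\prod_F\bgamma_F$ with
$\bgamma_F\in V_F$, then by Lemma \ref{lemma:PS} the vectors
$P_S\varphi(\bgamma_F)$ form a decomposition with
$C\leq\sum_F[F:\bQ]\,h_1(\bgamma_F)$. So $\min C\leq\mt(\bal)$ by
\eqref{eqn:inf-in-K}. Conversely, given a decomposition, use
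\eqref{eqn:dirichlet} to choose $\bgamma_F\in V_{F,S}$ with
$\varphi(\bgamma_F)$ arbitrarily close to $x^F$ for each $F\neq K$, and put
$\bgamma_K=\bal/\prod_{F\neq K}\bgamma_F\in V_K$. Then $\varphi(\bgamma_K)$ is
arbitrarily close to $x^K$, and \eqref{eqn:inf-in-K} gives $\mt(\bal)\leq C$ in
the limit.

Now choose, among the minimizers of $C$, a decomposition $(x^F)$ for which $D$
is least. Let $\bal_F\in\overline{V_{F,S}}$ correspond to $x^F$ under
\eqref{eqn:dirichlet}. Then \eqref{eqn:attained} holds. Suppose that
\eqref{eqn:reduced} fails for some $E\subsetneq F$, and put $e=[E:\bQ]$ and
$n=[F:E]\geq2$. Then $\|x^F-z\|<\|x^F\|$ for some $z\in X_E$, so Lemma
\ref{lemma:exchange} applies to $x^F$ and yields a nonzero $y\in X_E$. Replace
$x^E$ by $x^E+y$ and $x^F$ by $x^F-y$. This gives another decomposition, in
which $\|x^E\|$ has risen by at most $\|y\|$ and $\|x^F\|$ has fallen by at
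least $\|y\|/n$. The changes in $C$ and $D$ therefore satisfy
\[
 \Delta C\leq e\|y\|-ne\,\frac{\|y\|}{n}=0,\qquad
 \Delta D\leq e^2\|y\|-(ne)^2\,\frac{\|y\|}{n}<0.
\]
The new decomposition still minimizes $C$ and has a smaller value of $D$, a
contradiction.
\end{proof}

\section{An explicit value}\label{sect:example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take $K=\bQ(i)$ and $S=\{\infty,2,5,13\}$. Let $y\in X$ be defined over $\bQ$,
so that $\sum_{p\in M_\bQ}y_p=0$, and put
\[
 g(y)=\|y\|+2\|\varphi(\bal)-y\|
 =\sum_{p\in M_\bQ}\bigl(|y_p-a_p|+|y_p-b_p|+|y_p-c_p|\bigr).
\]
Here $a_p\leq b_p\leq c_p$ is the list formed by $0$ and the numbers
$\log\|\alpha\|_w$ for $w|p$, the latter repeated $[K_w:\bQ_p]$ times. Let
$\theta=\frac12\log(20/13)$, so that $0<\theta<\log2$. Since $3+2i$ and $2+i$
are primes of norms $13$ and $5$, the nonzero triples are
\[
\begin{array}{c|cccc}
 p&\infty&2&5&13\\ \hline
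 a_p&-\theta&0&0&-\log13\\
 b_p&-\theta&\log2&0&0\\
 c_p&0&\log2&\log5&0
\end{array}
\]
For $a\leq b\leq c$ we have $|t-a|+|t-b|+|t-c|\geq b+c-a-t$, with equality
exactly when $a\leq t\leq b$. Summing over $p$ gives
\[
 g(y)\geq\sum_p(b_p+c_p-a_p)=\log260,
\]
with equality exactly when $a_p\leq y_p\leq b_p$ for all $p$.

Equality holds for the vector $y\in X_\bQ$ with $y_\infty=-\theta$,
$y_2=\theta$ and all other entries zero. By \eqref{eqn:inf-in-K}, $\mt(\bal)$ is
the infimum of $g$ on $\varphi(V_\bQ)$, and by \eqref{eqn:dirichlet} this $y$ is
a limit of points of $\varphi(V_\bQ)$. Hence $\mt(\bal)=\log260$.

If a factorization in \eqref{eqn:defn} attained this value, Lemma
\ref{lemma:PK} would give $\bgamma\in V_\bQ$ with
$g(\varphi(\bgamma))=\log260$. The conditions for equality then require
$\|\bgamma\|_\infty=(13/20)^{1/2}$ and $\|\bgamma\|_5=1$. But $\bgamma$ is
represented by a positive real root of a positive rational number, so the first
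condition makes it the class of $(13/20)^{1/2}$. Thus
$\|\bgamma\|_5=\sqrt5$, contradicting the second.
\end{proof}

\end{document}
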